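\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\opt}{opt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Computing toughness in $P_5$-free graphs and other $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broersma, Patel, and Pyatkin~[J. Graph Theory (2014)] showed that the toughness of a $2P_2$-free graph can be computed in polynomial time. We extend this to all $P_5$-free graphs and to all $(P_4\cup P_2)$-free graphs. Together with new hardness results, this determines the complexity of computing toughness on $H$-free graphs for every graph $H$ other than $P_6$. The problem is polynomial if $H$ is an induced subgraph of $P_5$, $P_4\cup P_2$, or $K_{1,3}$, and is NP-hard otherwise.

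\medskip
\noindent\textbf{Keywords:} toughness; scattering number; $P_5$-free graph; modular decomposition; computational complexity.

\noindent\textbf{AMS Subject Classification (2020):} 05C42, 05C85, 68Q25.
\end{abstract}

\section{Introduction}

We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and $\cup$ for the disjoint union of graphs. A graph is $H$-free if none of its induced subgraphs is isomorphic to $H$. Let $c(G)$ be the number of components of a graph $G$. The \emph{toughness} of a non-complete graph $G$, defined by Chv\'atal~\cite{Chvatal}, and its \emph{scattering number}, defined by Jung~\cite{Jung}, are
\[
\tau(G)=\min_S\frac{|S|}{c(G-S)}\qquad\text{and}\qquad s(G)=\max_S\bigl(c(G-S)-|S|\bigr),
\]
where $S$ ranges over the vertex sets with $c(G-S)\ge2$. Complete graphs have infinite toughness, and $G$ is $t$-tough when $\tau(G)\ge t$.

Toughness is a standard hypothesis in theorems on cycles and factors, but it is hard to check. Bauer, Hakimi, and Schmeichel~\cite{BHS} proved that recognizing $t$-tough graphs is coNP-complete for every positive rational $t$. Kratsch, Lehel, and M\"uller~\cite{KLM} proved the same for $t=1$ in bipartite graphs, and Katona and Varga~\cite{KV} strengthened their result. The problem of finding the graph classes on which toughness is tractable is discussed in the surveys~\cite{BBS,Broersma}.

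Few positive results are known for classes defined by one forbidden induced subgraph. Matthews and Sumner~\cite{MS} showed that the toughness of a non-complete $K_{1,3}$-free graph is half its connectivity. The algorithms of Kratsch, Kloks, and M\"uller~\cite{KKM} cover the $P_4$-free graphs. Woeginger~\cite{Woeginger} handled split graphs by submodular minimization, and Broersma, Patel, and Pyatkin~\cite{BPP} extended this to $2P_2$-free graphs.

The $P_5$-free graphs include the last three classes, and to our knowledge the complexity of their toughness has remained open. Two useful properties of $2P_2$-free graphs fail for them: a cutset may leave many nontrivial components, and there may be exponentially many maximal independent sets. Moreover, joining a graph to a large clique reduces the computation of its independence number to that of toughness. Thus an algorithm for $P_5$-free graphs must in particular compute their independence number, which was first done by Lokshtanov, Vatshelle, and Villanger~\cite{LVV}.

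We use their algorithm to pack connected sets from a short list, following a scheme that Agrawal et al.~\cite{Agrawal} developed for odd cycle transversals. The difficulty is to construct the list, since the components left by an optimal cutset may be large and may depend on each other. We work through $O(n^2)$ modules, called regions, in order of size. In each relevant region, all components not found earlier are determined by a single component (Lemma~\ref{lem:leader}). That component is then recovered by a bipartite independent set computation (Lemma~\ref{lem:region}).

With a second algorithm and three reductions, we obtain the following classification.

\begin{theorem}\label{thm:main}
Let $H$ be a graph other than $P_6$. If $H$ is an induced subgraph of $P_5$, $P_4\cup P_2$, or $K_{1,3}$, then the toughness of an $H$-free graph can be computed in polynomial time. Otherwise, computing the toughness of an $H$-free graph is NP-hard.
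\end{theorem}

Our two algorithms also compute the scattering number. We do not settle the case $H=P_6$.

Section~2 restates the problem and provides two subroutines. Section~3 develops the algorithms for $P_5$-free and $(P_4\cup P_2)$-free graphs and gives the reductions. Section~4 derives Theorem~\ref{thm:main}.

\section{Preliminaries}

Let $G$ be a non-complete simple graph with vertex set $V=\{v_1,\ldots,v_n\}$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and put $N[X]=X\cup N(X)$ and $N_M(X)=N(X)\cap M$. An edge is identified with its set of ends. The \emph{components} of $X$ are the vertex sets of the components of $G[X]$, and $c(X)$ is their number. We call $X$ \emph{connected} if $c(X)=1$ and \emph{disconnected} if $c(X)\ge2$. The \emph{anticomponents} of $X$ are its components in the complement of $G$.

Two sets are \emph{complete} to each other if they are disjoint and all edges between them are present. They are \emph{anticomplete} if they are disjoint and no such edge is present. A vertex $x\notin X$ is \emph{mixed} on $X$ if it has both a neighbor and a nonneighbor in $X$. If $X$ is connected, these two vertices can be chosen adjacent. This gives the following well-known observation.

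\begin{lemma}\label{lem:mixed}
In a $P_5$-free graph, no vertex is mixed on both of two anticomplete connected sets.
\end{lemma}

Passing from a cutset to its complement, we see that
\begin{equation}\label{eq:tough}
G\text{ is $t$-tough}\iff |X|+t\,c(X)\le n\ \text{ for every disconnected }X\subseteq V.
\end{equation}
The toughness is the largest fraction $t=p/q$ with $0\le p\le n$ and $1\le q\le n$ for which this holds. Also, $s(G)+n$ is the maximum of $|X|+c(X)$ over disconnected sets. For both parameters it therefore suffices to maximize $|X|+t\,c(X)$ over disconnected sets, for a given such $t$. To break ties, put
\[
w(v_i)=q2^n+2^{i-1},\qquad r=p2^n,\qquad \varphi(X)=w(X)+r\,c(X),
\]
where $w(X)=\sum_{v\in X}w(v)$. We call $\varphi(X)$ the \emph{value} of $X$. Distinct sets have distinct values, and the disconnected set of largest value maximizes $|X|+t\,c(X)$. The value of a union of pairwise anticomplete sets is the sum of their values. We use only that $w$ is positive, $r\ge0$, and $\varphi$ is injective, so our algorithms also apply to induced subgraphs with the inherited values.

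From now on, $U$ is the disconnected set of largest value, and its components are called \emph{pieces}. A set $X$ is \emph{closed} if $N(X)\cap U=\varnothing$. Every piece is either contained in a given closed set or anticomplete to it.

\begin{lemma}\label{lem:closed}
Every vertex outside $U$ has neighbors in at least two pieces. A nonempty closed set $X$ either is a piece or contains at least two pieces. In the latter case, $U\cap X$ is the disconnected subset of $X$ of largest value.
\end{lemma}

\begin{proof}
A vertex with neighbors in at most one piece could be added to $U$ without decreasing $c(U)$. This proves the first assertion. Hence a closed set with a vertex outside $U$ contains two pieces, while any other closed set is a union of pieces. Finally, if $X'\subseteq X$ is disconnected, then $(U\setminus X)\cup X'$ is disconnected and has value $\varphi(U\setminus X)+\varphi(X')$.
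\end{proof}

A \emph{module} of a graph $F$ is a nonempty vertex set on which no vertex of $F$ is mixed. It is \emph{strong} if every module that meets it contains it or is contained in it. In particular, $V(F)$ is strong. We need the following standard facts.

\begin{lemma}[Gallai~\cite{Gallai}; see~\cite{HP}]\label{lem:gallai}
A graph $F$ has at most $2|V(F)|$ strong modules, and they can be listed in polynomial time. Let $B$ be a connected module that is not strong, and let $Q$ be the smallest strong module containing $B$. Then the anticomponents of $Q$ are strong modules, and $B$ is the union of at least two, but not all, of them. In particular, $Q\setminus B$ is nonempty and complete to $B$.
\end{lemma}

\begin{lemma}\label{lem:strong}
Let $F$ be an induced subgraph of $G$, and let $B$ be a closed connected module of $F$ containing at least two pieces. Then $F$ has a closed strong module $R$ with $U\cap B\subseteq R\subseteq B$.
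\end{lemma}

\begin{proof}
If $B$ is strong, take $R=B$. Otherwise $B$ is a union of strong modules that are pairwise complete. A subset of $B$ meeting two of them is connected, so one of them, say $R$, contains $U\cap B$. Since $N(R)\subseteq(B\setminus R)\cup N(B)$, the set $R$ is closed.
\end{proof}

Our first subroutine combines the algorithm of~\cite{LVV} with an observation of Gartland et al.~\cite{Gartland}, as in~\cite[Section~4]{Agrawal}.

\begin{lemma}\label{lem:packing}
Let $G$ be $P_5$-free. Given $C\subseteq V$ and a list $\mathcal F$ of connected sets, one can find, in time polynomial in $n$ and $|\mathcal F|$, the set of largest value among the subsets of $C$ whose components all belong to $\mathcal F$.
\end{lemma}

\begin{proof}
Form a graph on the members of $\mathcal F$ contained in $C$, joining two of them unless they are anticomplete. If $F_1,\ldots,F_5$ were an induced path in this graph, a shortest path from $F_1$ to $F_5$ in $G[F_1\cup\cdots\cup F_5]$ would have at least five vertices. So the new graph is $P_5$-free. We need a maximum-weight independent set in it for the weights $\varphi$, and in a $P_5$-free graph such a set can be found in polynomial time~\cite{LVV}.
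\end{proof}

The second subroutine decides which sets to separate from one large component, a choice that also underlies the split case~\cite{Woeginger}. Its input consists of pairwise disjoint sets $A,B,C_1,\ldots,C_k$ such that $B,C_1,\ldots,C_k$ are pairwise anticomplete, together with nonempty sets $X_j\subseteq C_j$ satisfying $\varphi(X_j)\ge w(C_j)$. We allow $B=\varnothing$ and $k=0$. A \emph{selection} is a triple $(A',B',I)$ with $A'\subseteq A$, $B'\subseteq B$, and $I\subseteq\{1,\ldots,k\}$ such that
\begin{itemize}
\item $A'$ is nonempty and anticomplete to $B'\cup\bigcup_{j\in I}C_j$;
\item $B'\ne\varnothing$ if $B\ne\varnothing$, and $I\ne\varnothing$ if $B=\varnothing$.
\end{itemize}
Put $\varepsilon=2$ if $B\ne\varnothing$, and $\varepsilon=1$ otherwise. The \emph{score} of the selection is
\[
\varepsilon r+w(A')+w(B')+\sum_{j\in I}\varphi(X_j)+\sum_{j\notin I}w(C_j).
\]

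\begin{lemma}\label{lem:selection}
In polynomial time, one can either determine that there is no selection, or find a disconnected subset of $A\cup B\cup C_1\cup\cdots\cup C_k$ whose value is at least the score of every selection.
\end{lemma}

\begin{proof}
Form a bipartite graph with sides $A$ and $B\cup\{1,\ldots,k\}$. Join $a\in A$ to its neighbors in $B$ and to every $j$ such that $a$ has a neighbor in $C_j$. Give $j$ the weight $\varphi(X_j)-w(C_j)$, and keep the weights $w$ on $A\cup B$. Selections correspond to the independent sets that meet $A$ and also meet $B$, or meet $\{1,\ldots,k\}$ when $B=\varnothing$. Score and weight differ by a constant. We can thus find a selection of largest score by trying all choices of the two required vertices and solving a bipartite maximum-weight independent set problem for each.

For this selection, the sets $A'\cup\bigcup_{j\notin I}C_j$, $B'$, and $X_j$ $(j\in I)$ are pairwise anticomplete, and at least two of them are nonempty. Their union is disconnected, and its value is at least the score.
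\end{proof}

\section{Structural lemmas}

In the first three subsections, $G$ is $P_5$-free. A \emph{region} is a strong module of $G$ or of a graph $G-N[u]$ with $u\in V$. There are $O(n^2)$ regions, and $V$ is a closed region. The definition implies the following for every region $M$:
\begin{equation}\label{eq:outside}
\text{every vertex that is mixed on $M$ has a neighbor that is anticomplete to $M$.}
\end{equation}

\subsection{Modules inside a region}

A recursion that repeatedly deletes neighborhoods could create exponentially many subproblems. The next lemma shows that only the most recent neighborhood needs to be remembered.

\begin{lemma}\label{lem:module}
Let $M$ be a region, let $A\subseteq M$ be connected, and let $B$ be a component of $M\setminus N[A]$. Suppose that some $x\in M$ is mixed on $A$ and has a neighbor in $B$. Then $B$ is a module of $G-N[a]$ for every $a\in A$.
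\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mixed}, $x$ is complete to $B$. Suppose that $z\notin N[a]$ is mixed on $B$, and let $b\in B$ be a neighbor of $z$. Then $z\notin A$, and Lemma~\ref{lem:mixed} shows that $z$ is anticomplete to $A$. As $B$ is a component of $M\setminus N[A]$, we have $z\notin M$. By \eqref{eq:outside}, $z$ has a neighbor $u$ anticomplete to $M$.

Choose an edge $a'a''$ in $A$ such that $x$ is adjacent to $a'$ but not to $a''$. If $xz$ is an edge, then $a''a'xzu$ is an induced $P_5$. Otherwise $a'xbzu$ is an induced $P_5$.
\end{proof}

\subsection{Pieces that lie in no smaller region}

Fix a closed region $M$ containing at least two pieces. A piece contained in $M$ is \emph{old} if it lies in a closed region that is a proper subset of $M$, and is \emph{new} otherwise. If $A\subseteq M$ is closed, then every component $B$ of $M\setminus N[A]$ is closed, because $N(B)\subseteq N(A)\cup N(M)$.

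\begin{lemma}\label{lem:new}
Let $B$ be a closed connected proper subset of $M$ that contains a new piece $K$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some vertex of $M$ is mixed on $B$.
\item Suppose that $B$ is a module of $G-N[a]$ for some $a\in M$. Then $B=K$, and some $y\in M\setminus N[a]$ is complete to $K$ and has no neighbor in $U\setminus(K\cup N[a])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $B$ is a module of a graph $F$ which is either $G$ or of the form $G-N[u]$. Since $K$ is new, Lemma~\ref{lem:strong} shows that $B$ contains only one piece. Hence $B=K$ by Lemma~\ref{lem:closed}. Moreover, $K$ is not strong in $F$, as it would then be a closed region itself. Let $Q$ be the smallest strong module of $F$ containing $K$, and choose $y\in Q\setminus K$. By Lemma~\ref{lem:gallai}, $Q\setminus K$ is complete to $K$, so $y\notin U$. A vertex of $F$ that is anticomplete to $K$ lies outside the module $Q$ and is therefore anticomplete to $Q$. Thus
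\begin{equation}\label{eq:y}
\text{no neighbor of $y$ in $F$ is anticomplete to $K$.}
\end{equation}

If (1) fails, take $F$ to be a graph in which the region $M$ is a strong module. Then $B$ is a module of $F$, and $y\in Q\subseteq M$. By Lemma~\ref{lem:closed}, $y$ has a neighbor in a piece other than $K$. This piece lies in $M\subseteq V(F)$, contrary to \eqref{eq:y}.

For (2), take $F=G-N[a]$. By \eqref{eq:y}, we only need to show that $y\in M$. If not, then $y$ is mixed on $M$, being complete to $K$ and nonadjacent to $a$. By \eqref{eq:outside}, it has a neighbor anticomplete to $M$. That neighbor belongs to $F$, again contrary to \eqref{eq:y}.
\end{proof}

\begin{lemma}\label{lem:leader}
There is a piece $J\subseteq M$ such that every new piece other than $J$ is a component of $M\setminus N[J]$.
\end{lemma}

\begin{proof}
All pieces in this proof are contained in $M$. Call a piece $J$ a \emph{master} of a new piece $K\ne J$ if some vertex of $M$ is mixed on $J$ and has a neighbor in $K$. In this situation choose $a\in J$, and apply Lemmas~\ref{lem:module} and~\ref{lem:new}(2) to the component of $M\setminus N[J]$ containing $K$. We obtain the following.
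\begin{enumerate}[label=(\alph*)]
\item $K$ is a component of $M\setminus N[J]$. In particular, $N_M(K)\subseteq N(J)$.
\item Some $y_K\in M$ is complete to $K$, mixed on $J$, and anticomplete to all other pieces.
\end{enumerate}
In (b), the vertex $y_K$ is nonadjacent to $a$, and it has a neighbor in $J$ by Lemma~\ref{lem:closed}. If $J'$ were a second master of $K$, then (a) would give $y_K\in N(J')$, contrary to (b). So a new piece has at most one master.

Call a piece a \emph{leader} if it is the master of a new piece, or if it is new and has no master. If there is no leader, there is no new piece and any $J$ will do. If there is exactly one leader, it has the required property by (a). We may assume that there are at least two leaders.

For each leader $J$, choose a vertex $x_J\in M$ mixed on $J$ as follows. If $J$ is the master of some new piece $K$, take $x_J=y_K$ for one such $K$. Otherwise $J$ is new, and Lemma~\ref{lem:new}(1) provides $x_J$. Let $T_J$ consist of $x_J$ and all pieces in which $x_J$ has a neighbor. Then $T_J\subseteq M$ is closed and connected, and it contains a new piece.

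Let $J,J'$ be distinct leaders. We claim that
\begin{equation}\label{eq:touch}
\text{$x_J$ has a neighbor in $J'$, or $x_{J'}$ has a neighbor in $J$.}
\end{equation}
Suppose not. Then $T_{J'}$ is anticomplete to $J$. The vertex $x_J$ is mixed on $J$ and has no neighbor in $J'$, so it is anticomplete to $T_{J'}$ by Lemma~\ref{lem:mixed}. Similarly, $x_{J'}$ is anticomplete to $T_J$. Hence $T_J$ and $T_{J'}$ are anticomplete.

Let $B'$ be the component of $M\setminus N[T_J]$ containing $T_{J'}$, and let $B$ be the component of $M\setminus N[B']$ containing $T_J$. Both sets are closed, and
\[
N_M(B)\subseteq N_M(B')\subseteq N_M(T_J)\setminus B\subseteq N_M(B).
\]
Thus $N_M(B)=N_M(B')$, and $B'$ is a component of $M\setminus N[B]$. By Lemma~\ref{lem:new}(1), some vertex of $M$ is mixed on $B$, and this vertex has a neighbor in $B'$. Lemmas~\ref{lem:module} and~\ref{lem:new}(2) now show that $B'$ is a piece. But $B'$ contains $x_{J'}\notin U$. This proves \eqref{eq:touch}.

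By symmetry, assume that $x_J$ has a neighbor in $J'$. Then $J'$ is not a new piece without a master, so it is the master of a new piece $K'$. If $K'\ne J$, the connected set $J'\cup K'\cup\{y_{K'}\}$ is anticomplete to $J$ by (b). By Lemma~\ref{lem:mixed}, $x_J$ is complete to this set, so $J$ is a second master of $K'$. This is impossible. Hence $K'=J$, that is, $J$ is new and has master $J'$.

Since $J$ is a leader, it is in turn the master of a new piece $K$. For every such $K$, (a) gives $y_K\in N_M(J)\subseteq N(J')$, and then (b) gives $K=J'$.

We have shown that any two leaders are masters of each other. By uniqueness of masters, $J$ and $J'$ are the only leaders. The preceding paragraph applies to both, so neither is the master of any further piece. Therefore $J$ and $J'$ are the only new pieces, and (a) completes the proof.
\end{proof}

\subsection{Recovering the optimal set}

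The neighborhood of the remaining piece has a short description.

\begin{lemma}\label{lem:cover}
Let $M$ be a closed set containing at least two pieces, one of which is $J$. There are vertices $u_1,u_2\in J$, possibly equal, and a component $D$ of $M\setminus N[J]$ such that every vertex of $N_M(J)\setminus N[\{u_1,u_2\}]$ is complete to $D$.
\end{lemma}

\begin{proof}
If no vertex of $M$ is mixed on $J$, any choice works. Otherwise, for each $x\in M$ mixed on $J$, let $\mathcal D(x)$ be the set of components of $M\setminus N[J]$ in which $x$ has a neighbor. This set is nonempty by Lemma~\ref{lem:closed}, and $x$ is complete to each of its members by Lemma~\ref{lem:mixed}. Choose such an $x$ with $|\mathcal D(x)|$ minimum. Let $D\in\mathcal D(x)$, and let $u_1u_2$ be an edge of $J$ such that $x$ is adjacent to $u_1$ but not to $u_2$.

Suppose that $y\in N_M(J)\setminus N[\{u_1,u_2\}]$ is not complete to $D$. Then $y$ is mixed on $J$ and $D\notin\mathcal D(y)$. By minimality there is $D'\in\mathcal D(y)\setminus\mathcal D(x)$. Take $d\in D$ and $d'\in D'$. If $xy$ is an edge, then $u_2u_1xyd'$ is an induced $P_5$. Otherwise, adding $d$ and $d'$ to a shortest $x$--$y$ path with interior in $J$ gives an induced path on at least five vertices.
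\end{proof}

\begin{lemma}\label{lem:region}
Given a region $M$ and a list $\mathcal F$ of connected sets, one can compute a set $U_M\subseteq M$ in time polynomial in $n$ and $|\mathcal F|$ with the following property. If $M$ is closed and contains at least two pieces, and all its old pieces belong to $\mathcal F$, then $U_M=U\cap M$.
\end{lemma}

\begin{proof}
For all $u_1,u_2\in M$, put
\[
A=M\cap N[\{u_1,u_2\}],\qquad F=G[M\setminus A].
\]
For every strong module $Q$ of $F$ and each $B\in\{\varnothing,Q\}$, put $Y=N(Q)\cap V(F)$, and let $C_1,\ldots,C_k$ be the components of $V(F)\setminus(Y\cup B)$. Use Lemma~\ref{lem:packing} with the list $\mathcal F\cup\{C_j\}$ to obtain $X_j\subseteq C_j$. These sets form a valid input for Lemma~\ref{lem:selection}. Let $U_M$ be the set of largest value returned over all choices, or the empty set if none is returned.

Assume the hypotheses of the lemma. By Lemma~\ref{lem:closed} and the injectivity of $\varphi$, it is enough to exhibit one choice admitting a selection of score at least $\varphi(U\cap M)$. Take $J$ from Lemma~\ref{lem:leader}, and $u_1,u_2,D$ from Lemma~\ref{lem:cover}. Then $A\subseteq N[J]$, and $D$ is a closed connected module of $F$. Choose $Q$ and $B$ as follows.
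\begin{itemize}
\item If $D$ contains at least two pieces, let $Q$ be a closed strong module of $F$ with $U\cap D\subseteq Q\subseteq D$, as in Lemma~\ref{lem:strong}, and put $B=\varnothing$.
\item If $D$ is a piece, let $Q$ be the smallest strong module of $F$ containing $D$, and put $B=Q$. Since $Q\setminus D$ is complete to $D$, we have $U\cap B=D$.
\end{itemize}
In the first case $Q$ is closed, and in the second $Y$ is complete to the piece $D$. So $Y\cap U=\varnothing$ in both cases. Every vertex of $N(J)\cap V(F)$ is complete to $D$ and hence belongs to $Y\cup B$. Consequently, each $C_j$ is contained either in $J$ or in $M\setminus N[J]$. Let $I$ be the set of indices of the second kind. Then
\[
J=(J\cap A)\cup\bigcup_{j\notin I}C_j,
\]
and every other piece in $M$ either equals $U\cap B$ or lies in some $C_j$ with $j\in I$. In particular, $(J\cap A,U\cap B,I)$ is a selection.

Let $j\in I$. If $C_j$ contains a new piece, that piece is a component of $M\setminus N[J]$ and so equals $C_j$. Otherwise all pieces in $C_j$ belong to $\mathcal F$. In either case $\varphi(X_j)\ge\varphi(U\cap C_j)$. The score of our selection is therefore at least
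\[
\varphi(J)+\varphi(U\cap B)+\sum_{j\in I}\varphi(U\cap C_j)=\varphi(U\cap M).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:P5}
If $G$ is $P_5$-free, then $U$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Start with the list $\mathcal F$ of all connected regions, and process the regions in nondecreasing order of size. For each region $M$, compute $U_M$ by Lemma~\ref{lem:region} and add its components to $\mathcal F$. The list always has $O(n^3)$ members, so this takes polynomial time.

We show by induction that $U_M=U\cap M$ for every closed region $M$ containing at least two pieces. An old piece $K$ of $M$ lies in a smaller closed region $M'$. Either $M'=K$, and $K$ was in the initial list, or $M'$ contains at least two pieces, and $K$ was added when $M'$ was processed. Hence Lemma~\ref{lem:region} applies to $M$. In particular, $U_V=U$.
\end{proof}

\subsection{The non-neighbors of an edge}

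In this subsection, $G$ is $(P_4\cup P_2)$-free. Then $V\setminus N[e]$ induces a $P_4$-free graph for every edge $e$. For $Z\subseteq V\setminus N[e]$, let $\opt(Z)$ be the subset of $Z$ of largest value. It is either $Z$ itself or a disconnected set, so Lemma~\ref{lem:P5} computes it in polynomial time.

\begin{lemma}\label{lem:trim}
Let $e$ be an edge and put $Z=V\setminus N[e]$. Let $I$ be a maximal independent subset of $Z$, and let $A\subseteq N(e)$ be anticomplete to $I$. Then there is a set $Z'\supseteq I$ anticomplete to $A$ such that either $Z'=Z$, or $Z'=Z\setminus(N(a)\cup N(u))$ for two vertices $a,u$.
\end{lemma}

\begin{proof}
We may assume that some $x\in Z$ has a neighbor $a\in A$. Choose such an $x$ with $|N(x)\cap I|$ minimum. As $x\notin I$, it has a neighbor $u\in I$. The set $Z'=Z\setminus(N(a)\cup N(u))$ contains $I$.

Suppose that $y\in Z'$ has a neighbor in $A$. Since $y$ is nonadjacent to $u$, minimality gives a neighbor $u'\in I\setminus N(x)$ of $y$. If $xy$ is an edge, then $uxyu'$ is an induced $P_4$ in $Z$. Otherwise, let $v\in e$ be a neighbor of $a$. Then $vaxu$ is an induced $P_4$ anticomplete to the edge $yu'$. Both cases are impossible.
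\end{proof}

\begin{lemma}\label{lem:P4P2}
If $G$ is $(P_4\cup P_2)$-free, then $U$ can be found in polynomial time.
\end{lemma}

\begin{proof}
In each of four cases we construct a disconnected set of value at least $\varphi(U)$. Each construction takes polynomial time once a bounded number of vertices is specified. The algorithm runs every construction for all choices of these vertices and keeps the best disconnected result.

\smallskip
\noindent\emph{Case 1: some piece $J$ contains an induced $P_4$.}
Let $P$ be the vertex set of this path. The set $Z=V\setminus N[P]$ is independent and contains $U\setminus J$. No vertex of $Z$ has a neighbor in $U\setminus J$, so $Z\subseteq U$ by Lemma~\ref{lem:closed}. Apply Lemma~\ref{lem:selection} with $A=N[P]$, $B=\varnothing$, and the singletons of $Z$ as the sets $C_j=X_j$. The selection formed by $J\cap A$ and the indices of the vertices of $U\setminus J$ has score $\varphi(U)$.

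\smallskip
In the other cases, all pieces induce $P_4$-free graphs. A connected $P_4$-free graph with at least two vertices has a disconnected complement~\cite{Seinsche}. Hence every piece $K$ with $|K|\ge2$ contains a \emph{dominating edge}, that is, an edge $e$ with $K\subseteq N[e]$.

\smallskip
\noindent\emph{Case 2: exactly one piece $J$ has at least two vertices.}
Let $e$ be a dominating edge of $J$. By Lemma~\ref{lem:closed}, $I=U\setminus J$ is a maximal independent subset of $V\setminus N[e]$. Take $Z'$ from Lemma~\ref{lem:trim} with $A=J\setminus e$. Then $J\subseteq V\setminus N[Z']$ and $I\subseteq Z'$. So $(V\setminus N[Z'])\cup\opt(Z')$ is disconnected and has value at least $\varphi(J)+\varphi(I)=\varphi(U)$.

\smallskip
\noindent\emph{Case 3: $U$ is independent.}
If $U=V$, we take $V$. Otherwise choose $x\notin U$ such that $L=N(x)\cap U$ is smallest, and let $u\in L$. Put $I=U\setminus L$. By minimality,
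\begin{equation}\label{eq:dominate}
\text{every vertex outside $U\cup N(u)$ has a neighbor in $I$.}
\end{equation}
Thus $I$ is a maximal independent subset of $V\setminus N[e]$, where $e=xu$. Take $Z'$ from Lemma~\ref{lem:trim} with $A=L\setminus\{u\}$. It contains $I$ and is anticomplete to $L$, so \eqref{eq:dominate} gives
\[
L=V\setminus(N[Z']\cup N(u)).
\]
We can therefore construct $L\cup\opt(Z')$. Its value is at least $\varphi(U)$, and it is disconnected because $|L|\ge2$.

\smallskip
\noindent\emph{Case 4: two pieces $K_1,K_2$ have at least two vertices each.}
Let $e_i$ be a dominating edge of $K_i$, and put
\[
A_i=N[e_i]\setminus N[e_{3-i}]\quad(i=1,2),\qquad Z=V\setminus N[e_1\cup e_2].
\]
Then $K_i\subseteq A_i$, all other pieces lie in $Z$, and $G[A_i\cup Z]$ is $P_4$-free.

We claim that the sets $N(z)\cap A_i$ with $z\in Z$ form a chain under inclusion. Otherwise there are $z,z'\in Z$ and $a,a'\in A_i$ with $a\in N(z)\setminus N(z')$ and $a'\in N(z')\setminus N(z)$. If $zz'$ is an edge, then $vazz'$ is an induced $P_4$, where $v\in e_i$ is a neighbor of $a$. If not, a shortest $z$--$z'$ path with interior in $e_i\cup\{a,a'\}$ has at least four vertices. This proves the claim.

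It follows that $A_i^*=A_i\setminus N(U\cap Z)$ equals $A_i$ or $A_i\setminus N(z_i)$ for a single vertex $z_i$. We have $K_i\subseteq A_i^*$, and $Z^*=Z\setminus N(A_1^*\cup A_2^*)$ contains $U\cap Z$. Lemma~\ref{lem:selection}, with $A=A_1^*$, $B=A_2^*$, and $k=0$, gives a disconnected set $Y\subseteq A_1^*\cup A_2^*$ with $\varphi(Y)\ge\varphi(K_1\cup K_2)$. Then $Y\cup\opt(Z^*)$ is as required.
\end{proof}

\subsection{Three reductions}

The \emph{chair} is obtained from $K_{1,3}$ by subdividing one edge.

\begin{lemma}\label{lem:hard}
Computing toughness is NP-hard on $H$-free graphs when $H$ is $4P_1$, $3P_2$, the chair, or one of $C_4,\ldots,C_7$.
\end{lemma}

\begin{proof}
Let $G_0$ be an $H$-free graph on $n_0$ vertices, and let $t\ge1$ and $\Lambda>n_0$ be integers. Obtain $G$ by adding $\Lambda-n_0-1$ vertices, each adjacent to all other vertices. None of the listed graphs $H$ has a vertex adjacent to all others, so $G$ is $H$-free. The graphs $G$ and $G_0$ have the same disconnected sets. By \eqref{eq:tough}, $\tau(G)<t$ if and only if $G_0$ has a disconnected set $X$ with
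\begin{equation}\label{eq:target}
|X|+t\,c(X)\ge\Lambda.
\end{equation}
We show that the existence of such a set is NP-hard to decide, with $t$ and $\Lambda$ polynomially bounded. We reduce from \textsc{Independent Set} and \textsc{Exact Cover by 3-Sets}~\cite{GJ}.

\smallskip
\noindent\emph{The graph $4P_1$.}
Subdividing every edge twice increases the independence number by the number of edges~\cite{Poljak}. So it is NP-hard to decide whether a graph $F$, given with a proper $3$-coloring, has an independent set of size $k$. Form $G_0$ by adding one new vertex to each color class and making each enlarged class a clique. Then $G_0$ is $4P_1$-free. Put $t=n_0$ and $\Lambda=3t+k+3$.

An independent set of size $k$ in $F$, together with the three new vertices, satisfies \eqref{eq:target}. Conversely, \eqref{eq:target} forces $c(X)=3$ and $|X|\ge k+3$. The components of $X$ are then its intersections with the three cliques. Hence $X\cap V(F)$ is independent in $F$ and has size at least $k$.

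\smallskip
\noindent\emph{The graph $3P_2$.}
Let $F$ have $h\ge1$ vertices and $m$ edges, let $k\ge1$, and put $t=h+m+1$. The graph $G_0$ consists of the independent set $V(F)$ and two cliques
\[
A=\{a\}\cup\{a_e:e\in E(F)\}\cup\bigcup_{z\in V(F)}A_z,\qquad
B=\{b\}\cup\{b_e:e\in E(F)\}\cup\{b_z:z\in V(F)\},
\]
where the $A_z$ are disjoint sets of size $t-1$, with the following further edges. Join each $z\in V(F)$ to all of $A_z\cup\{b_z\}$. For each edge $e=zz'$ of $F$, with its ends in a fixed order, add the path $za_eb_ez'$. Every edge meets $A$ or $B$, so $G_0$ is $3P_2$-free. Put $\Lambda=n_0+2t-m-h+k$.

Suppose that $I$ is an independent set of size $k$ in $F$. Delete $V(F)\setminus I$, and delete $A_z\cup\{b_z\}$ for every $z\in I$. For each edge $e=zz'$, delete $a_e$ if $z\in I$ and delete $b_e$ otherwise. The remaining set has $k+2$ components and $n_0-(h-k)-tk-m$ vertices, so it satisfies \eqref{eq:target}.

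Conversely, let $X$ satisfy \eqref{eq:target}, and let $I$ be the set of vertices of $V(F)\cap X$ isolated in $G_0[X]$. For each $z\in I$, the set $X$ misses the $t$ vertices of $A_z\cup\{b_z\}$. If at most one component of $X$ met $A\cup B$, we would have $|X|+t\,c(X)\le n_0+t<\Lambda$. So $X\cap A$ and $X\cap B$ are nonempty and lie in different components. Hence $X$ misses a vertex of $A_z\cup\{z,b_z\}$ for each $z\notin I$. It also misses at least one of $a_e,b_e$ for each edge $e$, and both if $e\subseteq I$. Writing $m_I=|E(F[I])|$, we get
\[
\Lambda\le|X|+t(|I|+2)\le n_0+2t-(h-|I|)-m-m_I.
\]
Thus $|I|-m_I\ge k$. Deleting one end of each edge of $F[I]$ leaves an independent set of size at least $k$.

\smallskip
\noindent\emph{The chair and the cycles $C_4,\ldots,C_7$.}
Take a family of $m$ triples on a nonempty ground set. Define a multigraph $F$ with a vertex for each element $x$ and two vertices $p_{T,x},q_{T,x}$ for each triple $T$ and each $x\in T$. Add the paths $p_{T,x}q_{T,x}x$. For each $T$, join every two of the three vertices $p_{T,x}$ by five parallel edges, and call the resulting subgraph with $15$ edges the \emph{triangle} of $T$.

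Let $G_0$ be the line graph of $F$, so that $n_0=21m$. It is $K_{1,3}$-free and hence chair-free. An induced cycle of length $\ell\ge4$ in $G_0$ corresponds to a cycle of length $\ell$ in $F$. Such a cycle is not contained in a triangle, so it passes through at least four vertices $q_{T,x}$ and has $\ell\ge8$. Thus $G_0$ has no induced $C_4,\ldots,C_7$.

Put $\lambda(v)=4$ for the vertices $v=q_{T,x}$, and $\lambda(v)=9$ for all other vertices of $F$. Let $t=12$ and $\Lambda=\lambda(V(F))>39m$. We claim that every connected subgraph $R$ of $F$ with at least one edge satisfies
\begin{equation}\label{eq:price}
\lambda(V(R))-|E(R)|\ge12,
\end{equation}
with equality exactly when $R$ is a whole triangle or a single edge at some $q_{T,x}$.

To see this, call each element vertex of $R$, and each nonempty intersection of $R$ with a triangle, a \emph{part}. A part with one, two, or three vertices contributes respectively $9$, at least $13$, or at least $12$ to the left side of \eqref{eq:price}. The contribution is $12$ only for a whole triangle. A vertex $q_{T,x}$, together with its edges in $R$, contributes $3$ or $2$ according as it has one or two such edges. If there are at least two parts, the total is at least $18$. If there is only one, then each $q_{T,x}$ in $R$ contributes $3$, and at least one such vertex is present when the part is a single vertex. The claim follows.

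The components of a set $X\subseteq V(G_0)=E(F)$ are the edge sets of vertex-disjoint connected subgraphs $R$ of $F$. By \eqref{eq:price}, $X$ satisfies \eqref{eq:target} exactly when these subgraphs cover $V(F)$ and each is a whole triangle or a single edge at some $q_{T,x}$. Such an $X$ is disconnected. In such a cover, if the triangle of $T$ is used, each $q_{T,x}$ is matched to $x$. Otherwise each $q_{T,x}$ is matched to $p_{T,x}$. Hence these covers correspond exactly to the exact covers of the ground set by triples.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:tough} and Lemmas~\ref{lem:P5} and~\ref{lem:P4P2}, toughness can be computed in polynomial time for $P_5$-free graphs and for $(P_4\cup P_2)$-free graphs. The toughness of a non-complete $K_{1,3}$-free graph is half its connectivity~\cite{MS}. This proves the first assertion.

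Recognizing $1$-tough bipartite graphs is coNP-complete~\cite{KLM}. Together with Lemma~\ref{lem:hard}, this shows that the problem is NP-hard whenever $H$ contains an induced copy of one of
\[
C_3,\ldots,C_7,\qquad 4P_1,\qquad 3P_2,\qquad\text{the chair}.
\]
Suppose that $H\ne P_6$ contains none of them. We show that $H$ is covered by the first assertion. Every cycle of length at least $8$ contains an induced $4P_1$, so $H$ is a forest with independence number at most $3$.

Assume first that $H$ contains an induced $K_{1,3}$. Any further vertex has at most one neighbor in this subgraph. It creates a chair if it is adjacent to a leaf, and a $4P_1$ otherwise. Hence $H=K_{1,3}$.

In the remaining case, $H$ is a disjoint union of paths, whose orders $n_i$ satisfy $\sum_i\lceil n_i/2\rceil\le3$. So $H$ is an induced subgraph of $P_4\cup P_2$, or a proper induced subgraph of $P_6$ or $3P_2$. Deleting one vertex from $P_6$ or $3P_2$ gives one of
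\[
P_5,\qquad P_4\cup P_1,\qquad P_3\cup P_2,\qquad 2P_2\cup P_1.
\]
The last three are induced subgraphs of $P_4\cup P_2$. Thus $H$ is an induced subgraph of $P_5$ or of $P_4\cup P_2$.
\end{proof}

\begin{remark}
Only $H=P_6$ is left open. Lemma~\ref{lem:packing} extends to $P_6$-free graphs by the algorithm of Grzesik et al.~\cite{Grzesik}. In those graphs, however, a vertex may be mixed on several pieces, so our proofs of Lemmas~\ref{lem:module} and~\ref{lem:cover} do not apply.
\end{remark}

\end{document}
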